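\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{A short proof of Ran's bound in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ran's theorem on the twisted canonical bundle of a codimension-2 subvariety of a generic hypersurface, including the fact that curves on a generic sextic threefold have genus at least 2. The proof also removes one of the two exceptional cases of the theorem and reduces the other to subvarieties swept out by lines.
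\end{abstract}

\maketitle

A subvariety of a generic hypersurface must deform with the hypersurface. Its normal sheaf therefore cannot be very negative, and adjunction gives a lower bound for the canonical bundle of a desingularization. This method is due to Clemens \cite{C1} and Ein \cite{E}. Voisin \cite{V} sharpened it in codimension at least 2 and proved that the generic sextic threefold has no rational curves. Ran \cite{R1}, building on \cite{CLR}, then gave a bound in codimension 2 in which the twist becomes arbitrarily negative as the degree grows. His argument uses Kodaira vanishing, cycles on symmetric products, Miyaoka's semipositivity theorem and bend-and-break. Later papers of Clemens, Ran and Pacienza \cite{C2,CR,R2,P} allow higher codimension, but treat twists $\ge -1$; these include Ran's twist only for $d\le n+4$, in the notation below. Recently Lou and Zhao \cite{LZ} proved that the generic sextic threefold is algebraically hyperbolic, and Seo \cite{S} treated complete intersections.

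Here we prove Ran's theorem in all degrees, in a stronger form, using only linear algebra, adjunction and dimension counts.

We work over $\C$. Put $\PP=\PP^{n+1}$, $L=\OO_\PP(1)$ and $S_k=H^0(\PP,kL)$. Line bundles are written additively, and pullbacks are usually omitted. \emph{Generic} means outside a countable union of proper closed subsets.

\begin{theorem}\label{main}
Let $n\ge3$ and $d\ge3$, and let $X\subset\PP$ be a generic hypersurface of degree $d$. Let $f:Y\to X$ be a desingularization of an irreducible subvariety of dimension $n-2$ which spans a $\PP^{p+1}$. Then either
\begin{enumerate}
\item[(a)] $h^0(K_Y+(n+3-d)L)\ge\max(p,1)$, or
\item[(b)] $d=n+2$ and $f(Y)$ is swept out by lines.
\end{enumerate}
Moreover, if $n=3$ and $d\ge6$, then the genus of $Y$ is at least $2$.
\end{theorem}

\begin{remarks}
1. Theorem 1 of \cite{R1} consists of the same genus statement and the assertion that, for $d\ge n-1\ge2$, one of the following holds:
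\begin{enumerate}
\item[(i)] $h^0(K_Y+(n+3-d)L)\ge\min(p,3)$;
\item[(ii)] $K_Y+(n-d-2)L$ is pseudo-effective;
\item[(iii)] $d\le n+2$, and rational curves of degree $\le(2n-2)/(d+2-n)$ sweep out $f(Y)$.
\end{enumerate}
Now (a) implies (i), and (b) implies (iii) because $(2n-2)/4\ge1$. The only remaining pair is $(n,d)=(3,2)$, where Riemann--Roch gives $h^0(K_Y+4L)\ge3$, hence (i). So Ran's theorem follows in full, and (ii) is never needed.

2. In its case (A), \cite{R1} infers that a certain line is tangent to $f(Y)$ from the tangency of the vector field $x_1\partial/\partial x_1$. In the coordinates used there the point in question is $(0:1:0:\dots:0)$, where this field vanishes, and we could not justify the step. Our proof does not use this tangency.
\end{remarks}

The outline of the proof comes from the papers above. Deforming $X$ by the multiples of one fixed form of degree $d-1$ either yields the required sections, as in \cite{CLR,R1,C2}, or singles out a line through the general point of $Y$. In the second case we lift $Y$ to the variety of pointed lines and use a Lie bracket computation due to Voisin \cite{V} (cf.\ \cite[Lemma 6.1]{CR}). At this stage \cite{V,CR,R2,P} show that the line meets $X$ in at most two points, and study the resulting contact loci. We replace that analysis by Proposition \ref{wronski}, which handles all types of contact at once and is, to our knowledge, new. It draws positivity from the restriction of the equation of $X$ to the moving line, an idea related to the scroll method of Coskun and Riedl \cite{CoR}. Section 1 contains the algebra and Section 2 the geometry.

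\section{Subspaces and binary forms}

We start with two elementary facts, for which we claim no novelty.

\begin{lemma}\label{plucker}
Let $(A_t)$ be a family of $k$-dimensional subspaces of a vector space $E$, parametrized by an irreducible variety, and let $s=\dim\sum A_t$. Then the lines $\bigwedge^kA_t$ span a subspace of $\bigwedge^kE$ of dimension at least $s-k+1$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=k$ being clear. If $s>k$, choose a vector $v$ which lies in some $A_{t_0}$ but not in every $A_t$. The members not containing $v$ form a dense open subfamily, so they have the same sum. By induction, their Pl\"ucker lines span at least $s-k$ dimensions after projection to $\bigwedge^k(E/\C v)$. This projection kills $\bigwedge^kA_{t_0}$, which supplies one more dimension.
\end{proof}

\begin{lemma}\label{rankone}
Consider a linear space of maps $E\to N$, all of rank $\le1$, whose images span a space of dimension $\ge2$. Then its nonzero members all have the same kernel.
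\end{lemma}

\begin{proof}
If $\alpha_1\otimes v_1$ and $\alpha_2\otimes v_2$ are nonzero members with $v_1,v_2$ independent, then $\alpha_1,\alpha_2$ are proportional, because the sum has rank $\le 1$. Such a pair exists. For any other nonzero member $\alpha\otimes v$, the vector $v$ is independent of $v_1$ or of $v_2$, so $\alpha$ is proportional to them too.
\end{proof}

\begin{proposition}\label{wronski}
Let $Q$ be a globally generated bundle of rank $2$ on a variety $U$, let $H=\det Q$, and let $R,\Delta$ be line bundles. Let $1\le r-1\le e\le k$ be integers. Suppose given a homomorphism and a section
\[
\omega:R\otimes\textstyle\bigwedge^r\Sym^kQ\to\Delta,
\qquad G\in H^0(U,R\otimes\Sym^kQ).
\]
Assume that at some point $y$ the $r$-form $\omega_y$ is nonzero and decomposable, and the binary form $G(y)$ is nonzero with all roots of multiplicity $\le e$. Then $\Delta-\bigl(\binom r2-e\bigr)H$ has a nonzero section.
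\end{proposition}

\begin{proof}
Put $m=r(k+1-r)$. For $h$ in a fibre of $Q$, take the $r$-th exterior power of the multiplication map
\[
h^{k+1-r}:\Sym^{r-1}Q\to\Sym^kQ .
\]
The result is a homogeneous polynomial of degree $m$ in $h$, hence a linear function of $h^m\in\Sym^mQ$. Since $\det\Sym^{r-1}Q=\binom r2H$, composing with $\omega$ gives a homomorphism
\[
w:R\otimes\Sym^mQ\to\Delta-\tbinom r2H .
\]

We claim that $w_y\ne0$. Write $\omega_y=\xi_1\wedge\dots\wedge\xi_r$, with $\xi_i$ independent functionals on $\Sym^kQ_y$. Choose a basis $s,t$ of $Q_y$ and put $h=s+zt$. The space $h^{k+1-r}\Sym^{r-1}Q_y$ has basis $t^jh^{k-j}$, $0\le j<r$, and these are nonzero constant multiples of $(d/dz)^jh^k$. So $w_y(h^m)$ is a nonzero constant times the Wronskian of the polynomials $\xi_i((s+zt)^k)$. These polynomials are linearly independent, because the $(s+zt)^k$ span $\Sym^kQ_y$. Their Wronskian is therefore nonzero, as claimed.

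It now suffices to show that $(R+eH)\otimes\Sym^mQ$ is generated at $y$ by global sections, for $w$ then carries one of them to the section we want. A section $a$ of $Q$ gives a homomorphism $Q\to H$, $b\mapsto a\wedge b$, which extends to an $\OO_U$-linear derivation
\[
\partial_a:\Sym^jQ\to H\otimes\Sym^{j-1}Q .
\]
The $\partial_{a_1}\cdots\partial_{a_e}G$ are global sections of $(R+eH)\otimes\Sym^{k-e}Q$. As $Q$ is globally generated, their values at $y$ span the $e$-th partial derivatives of $G(y)$. These derivatives have no common root, by the bound on multiplicities. If $e=k$, one of them is a nonzero constant. If $e<k$, two general combinations of them are coprime, and so generate all binary forms of degree $\ge2(k-e)-1$. Since $m\ge2(k-e)$, in both cases we finish by multiplying by global sections of $\Sym^{m-k+e}Q$.
\end{proof}

\section{Proof of the theorem}

Lines in $\PP$ depend on $2n$ parameters, and containing a given line imposes $d+1$ conditions on $X$. Pointed lines depend on $2n+1$ parameters, and for $d\ge2n+2$ contact of order $\ge 2n+2$ imposes $2n+2$ conditions. Hence, for equations $F$ in a dense open subset of $S_d$, the hypersurface $X$ is smooth and
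\begin{gather}
\text{the lines on $X$ sweep out a set of dimension $\le 2n-d$;}\label{lines}\\
\text{any other line meets $X$ with multiplicity $\le2n+1$ at each point.}\label{contact}
\end{gather}

Take $F$ with coefficients algebraically independent over $\mathbb Q$, and suppose that $f:Y\to X$ satisfies neither (a) nor (b). We use the standard equivariant family (cf.\ \cite[\S1]{CR}). Spread $(F,Y,f)$ out over an irreducible base, which necessarily dominates $S_d$. All the conditions involved are constructible, so after shrinking the base every member is a counterexample satisfying \eqref{lines} and \eqref{contact}. Since $d\ge3$, smooth hypersurfaces have finite stabilizers in $\Gamma=GL(n+2)$. Cut the base down to a smooth irreducible $B_1$ which is \'etale over a slice transverse to the $\Gamma$-orbits, and translate the family by $\Gamma$. With $B=\Gamma\times B_1$, we obtain $\Gamma$-equivariant maps
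\[
\PP\xleftarrow{\ f\ }\Y\longrightarrow B\xrightarrow{\ F\ }S_d ,
\]
where $\Y\to B$ is smooth and projective, $B\to S_d$ is \'etale, and \emph{every} fibre $f:Y\to X=\{F=0\}$ is a counterexample. It is thus enough to prove (a) or (b) for one fibre. Put
\[
\Delta=K_Y+(n+3-d)L,\qquad M_k=\ker(S_k\otimes\OO\to kL),
\]
and let $\U_0\subset\Y$ be the dense invariant open set where $f$ is an immersion along the fibres.

\subsection*{The normal sheaf}
Let $Z$ be either $\PP$ or the variety of pointed lines $\{(x,\ell):x\in\ell\}$, and let $Z_X\subset Z$ be the preimage of $X$. Suppose that $g:\U\to Z$ is an equivariant lifting of $f$, defined on an invariant open set $\U\supset\U_0$. Since $Z$ is homogeneous, $g$ is a submersion.

Along a fibre $Y$ we have $T_\Y/T_Y=S_d\otimes\OO_Y$. If $v\in T_y\Y$ lies over $\dot F\in S_d$, differentiating the identity $F(f(y))=0$ shows that $dg(v)$ is tangent to $Z_X$ exactly when $\dot F$ vanishes at $f(y)$. So on $Y\cap\U$ the map $dg$ induces a surjection
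\[
\varphi_g:M_d\longrightarrow N_g=\coker(T_Y\to g^*T_{Z_X}).
\]
Its kernel at $y$ consists of the $\dot F$ which lift to a vector killed by $dg$. If $c=\dim Z_X-\dim Y$, wedging with $\det T_Y$ gives the adjunction map
\begin{equation}\label{adj}
\textstyle\bigwedge^cN_g\to K_Y-K_{Z_X},
\end{equation}
which is an isomorphism on $Y\cap\U_0$.

For $Z=\PP$ and $g=f$ we write $\varphi$ and $N$; here $c=2$ and the target of \eqref{adj} is $\Delta-L$. For $P\in S_{d-1}$, define
\[
\varphi_P:M_1\to N,\qquad a\mapsto\varphi(Pa).
\]
The images of these maps span $N$, because $S_{d-1}\cdot M_1=M_d$.

\subsection*{First case: some $\varphi_P$ has rank $2$ at some point of $\U_0$}
Let $Y$ be the fibre through this point. The Koszul map, $\varphi_P$ and \eqref{adj} give
\[
\textstyle\bigwedge^3S_1\otimes\OO_Y\twoheadrightarrow L\otimes\bigwedge^2M_1\to L\otimes\bigwedge^2N\to\Delta .
\]
For general $y\in Y$, the kernel of $\varphi_{P,y}$ has codimension 3 in $S_1$. Its annihilator $A_y\subset S_1^*$ is 3-dimensional and contains the line representing $f(y)$. At $y$ the composite above is nonzero and factors through $\bigwedge^3(S_1/\ker\varphi_{P,y})$, so it is a generator of $\bigwedge^3A_y$. Therefore the rank of $\bigwedge^3S_1\to H^0(\Delta)$ is the dimension of the span of the $\bigwedge^3A_y$. As $\dim\sum A_y\ge p+2$, Lemma \ref{plucker} shows that this rank is at least $\max(p,1)$. Thus (a) holds.

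\subsection*{Second case: every $\varphi_P$ has rank $\le1$ throughout $\U_0$}
By Lemma \ref{rankone}, at each $y\in\U_0$ the common kernel of the $\varphi_P$ is a hyperplane in $M_{1,y}$. It defines a line $\ell=\ell(y)$ through $f(y)$, and the space $I_\ell$ of forms of degree $d$ vanishing on $\ell$ lies in $\ker\varphi_y$. Let $Z$ now be the variety of pointed lines. Then $g(y)=(f(y),\ell(y))$ is an equivariant morphism $\U_0\to Z$. Its maximal domain of definition $\U\subset\Y$ is invariant, with complement of codimension $\ge2$.

\begin{lemma}[after Voisin]\label{bracket}
For $y\in\U_0$ we have $I_{\ell(y)}\subset\ker\varphi_{g,y}$.
\end{lemma}

\begin{proof}
Choose coordinates with $f(y)=(1:0:\dots:0)$ and $\ell(y)\not\subset\{x_1=0\}$. Let $W$ be a small analytic neighbourhood of $y$ in the fibre of $f:\Y\to\PP$. The map $F$ embeds $W$ in $S_d$ as a submanifold whose tangent spaces are the kernels of $\varphi$. On $W$ the line $\ell$ has equations $x_i=a_ix_1$, $2\le i\le n+1$, where the $a_i$ are holomorphic functions. The vector fields
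\[
v_{i,P}=(x_i-a_ix_1)P,\qquad P\in S_{d-1},
\]
span $I_\ell$, so they are tangent to $W$. The same then holds for their brackets
\[
[v_{i,P},v_{j,P'}]=v_{j,P'}(a_i)\,x_1P-v_{i,P}(a_j)\,x_1P' .
\]
Hence, at $y$,
\[
v_{i,P}(a_j)\,\varphi(x_1P')=v_{j,P'}(a_i)\,\varphi(x_1P).
\]
Since $M_{d,y}=I_\ell+x_1S_{d-1}$, the vectors $\varphi(x_1P')$ fill the 2-dimensional space $N_y$. Given $P$, choose $P'$ so that $\varphi(x_1P')$ is not a multiple of $\varphi(x_1P)$. It follows that $v_{i,P}(a_j)=0$ at $y$ for all $i,j$. So $dg$ kills every $v_{i,P}(y)$.
\end{proof}

Let $Y$ be a general fibre and $U=Y\cap\U$, so that $Y\setminus U$ has codimension $\ge2$ in $Y$. On $Z$, and hence on $U$, we have the rank-2 quotient $Q$ of $S_1\otimes\OO$ with fibres $H^0(\OO_\ell(1))$, and an exact sequence
\[
0\to R\to Q\to L\to0,\qquad H=\det Q=R+L .
\]
The Grassmannian of lines has canonical bundle $-(n+2)H$, and the relative tangent bundle of $Z$ over it is $L-R$. Therefore
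\[
K_{Z_X}=(d-2)L-(n+1)H,\qquad \dim Z_X=2n,
\]
and $N_g$ has rank $r=n+2$.

Restriction to $\ell$ is a surjection of bundles $M_d\to R\otimes\Sym^{d-1}Q$ with kernel $I_\ell$. By Lemma \ref{bracket}, $\varphi_g$ factors through it on $Y\cap\U_0$. Comparing ranks gives
\[
d\ge n+2 .
\]
Moreover, the composite of $\bigwedge^r\varphi_g$ with \eqref{adj} factors through $\bigwedge^r(R\otimes\Sym^{d-1}Q)$. This holds on all of $U$, since it holds on a dense open set and the target is a line bundle. Now
\[
K_Y-K_{Z_X}-(r-1)R=K_Y-(d-2)L+(n+1)L=\Delta ,
\]
so we obtain a homomorphism on $U$,
\[
\omega:R\otimes\textstyle\bigwedge^r\Sym^{d-1}Q\to\Delta .
\]
At a point of $Y\cap\U_0$ it is the $r$-th exterior power of a surjection onto an $r$-dimensional space, so it is nonzero and decomposable.

The equation $F$ of $X$ is a section of $M_d$ on $Y$. Let $G\in H^0(U,R\otimes\Sym^{d-1}Q)$ be its image. Thus $G(y)$ is $F|_{\ell(y)}$ divided by the linear form vanishing at $f(y)$.

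If $G=0$, then $f(Y)$ lies in the union of the lines on $X$. By \eqref{lines}, this union has dimension $\le2n-d\le n-2$. Hence $d=n+2$ and $f(Y)$ is an irreducible component of the union. Every such component is swept out by lines, so (b) holds.

If $G\ne0$, put $k=d-1$ and $e=\min(2n+1,d-1)$, so that $r-1\le e\le k$. By \eqref{contact}, the roots of $G(y)$ have multiplicity $\le e$ for general $y$. Proposition \ref{wronski} gives a nonzero section of $\Delta-jH$ on $U$, where
\[
j=\binom{n+2}2-e\ge\binom{n+2}2-(2n+1)=\binom n2\ge1 .
\]
The lines $\ell(y)$ span at least a $\PP^{p+1}$, so $h^0(U,H)\ge p+1$ by Lemma \ref{plucker}. Hence $h^0(U,\Delta)\ge p+1$. These sections extend to $Y$ across codimension 2, so (a) holds. This proves that (a) or (b) is always true.

\subsection*{The genus}
Finally let $n=3$ and $d\ge6$. Then (b) is impossible, so
\[
h^0(K_Y-(d-6)L)\ge\max(p,1).
\]
Thus $Y$ is not rational. If $Y$ has genus 1, then $d=6$ and $p\le1$, so $f(Y)$ is a plane curve. As in \cite{R1}, we exclude this by counting parameters. A smooth sextic threefold contains no plane, so the degree $\delta$ of $f(Y)$ satisfies $3\le\delta\le6$. Such curves in $\PP^4$ depend on at most $3\delta+6$ parameters: 6 for the plane, 1 for a genus-1 curve with a line bundle of degree $\delta$, and $3\delta-1$ for three sections up to a common scalar. Containing a given one imposes $28-\binom{8-\delta}2$ conditions on a sextic. For $\delta=3,4,5,6$ there are $18,22,25,27$ conditions against $15,18,21,24$ parameters. So the generic sextic contains no such curve, and $Y$ has genus at least 2. \qed

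\end{document}
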